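\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mod}[1]{\;(\operatorname{mod}\,#1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An Elementary Treatment of the Quartic Weyl Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Heath-Brown's estimate
\[\sum_{n\le N}e(\alpha n^4)\ll_{\ep,\alpha}N^{5/6+\ep}\]
for real quadratic irrationals $\alpha$. The original proof uses Hua's
bounds for complete cubic sums, and hence Weil's theorem, together
with a theorem on approximation by fractions with smooth denominators.
Here these are replaced by a quadratic Gauss sum and the formula for
the cube of a solution of Pell's equation.
\end{abstract}

\maketitle

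\section{Introduction}
Write $e(x)=\exp(2\pi ix)$ and $e_q(x)=e(x/q)$. Our subject is the sum
\[S_4(\alpha,N)=\sum_{n\le N}e(\alpha n^4).\]
When $\alpha$ is a real quadratic irrational, the differencing method
of Weyl \cite{Weyl} bounds this by $O_{\ep,\alpha}(N^{7/8+\ep})$.
Heath-Brown \cite[Theorem 1]{quartic} lowered the exponent as follows.

\begin{theorem}\label{main}
For every real quadratic irrational $\alpha$ and every $\ep>0$ one has
\[S_4(\alpha,N)\ll_{\ep,\alpha}N^{5/6+\ep}.\]
\end{theorem}

His proof has three parts. A theorem from \cite{cubic}, obtained from
cyclotomic factorizations, gives an approximation $a/q$ to $\alpha$
with $q\asymp N^2$ and with all prime factors of $q$ at most $q^\ep$.
The $q$-analogue of the van der Corput $A$-process then leads to
incomplete cubic sums. Finally the $B$-process turns these into
averages of complete cubic sums, which are estimated by combining two
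results of Hua \cite{hua1,hua2}. The second of these rests on Weil's
Riemann Hypothesis for curves. Flores Galiote \cite{FG} has recently
extended the theorem to binary quartic forms, following the same plan.

The purpose of this note is to prove Theorem \ref{main} without smooth
denominators, without the $B$-process, and without any estimate for
complete cubic sums. We quote only the solubility of Pell's equation
and the bound $\tau(r)\ll_\ep r^\ep$ for the divisor function. The idea
is to split $q$ into three factors of the same size, rather than two
of different sizes.

\begin{theorem}\label{three}
Let $C\ge1$ and $\alpha\in\R$, and let $N\ge2$ be an integer. Let
$q=q_1q_2q_3$, where the $q_i$ are integers with
\[C^{-1}N^{2/3}\le q_1,q_2,q_3\le CN^{2/3},\]
and let $a$ be an integer coprime to $q_2q_3$. Then for every $\ep>0$
we have
\[S_4(\alpha,N)\ll_{\ep,C}
\left(1+N^4\left|\alpha-\frac aq\right|\right)N^{5/6+\ep}.\]
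\end{theorem}

For $(a,q)=1$ this is a special case of \cite[Theorem 2]{quartic},
which allows a general factorization into two factors, and which we do
not reprove. The special case is all that Theorem \ref{main} needs,
because cubing a solution of $x^2-Dy^2=1$ replaces $y$ by
$y(2x-1)(2x+1)$. Moreover it has a much easier proof. We shift the
variable by multiples of $q_1$, $q_2$ and $q_3$ all at once. The first
shift reduces us to a cubic polynomial modulo $q_2q_3$. The sum over
the other two shifts then factors exactly, and the mean square of each
factor is an average of Gauss sums. Since the two factors are treated
side by side, we avoid the extra square root that a second $A$-process
would cost.

The use of Pell's equation to produce denominators that factor is due
to Heath-Brown, and our factorization is a special case of the one in
\cite[Section 6]{cubic}. Lemma \ref{L1} is a variant of his
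$A$-process \cite[Lemma 1]{quartic}. Applying Cauchy's inequality to a
triple sum so that two of the variables separate is familiar from the
counting of triangles in quasirandom graphs; see Gowers \cite{Gowers},
for example. The new step is the use of this separation, in Lemma
\ref{L2}, in place of the $B$-process.

\section{The $A$-Process}
In this section and the next we assume the hypotheses of Theorem
\ref{three}, and implied constants may depend on $C$ and $\ep$. We put
\[\delta=\alpha-a/q,\qquad H=[N^{1/3}],\qquad L=3CN.\]
The variables $h,h',j,j',k$ will always run over $1,\ldots,H$. For
$P\in\Z[X]$ we define
\[T(P)=\sum_{|n|\le L}\Bigl|\sum_{j,k}
e_{q_2q_3}\bigl(P(n+jq_2+kq_3)\bigr)\Bigr|.\]
The polynomials we shall meet are
\[P_{h,h'}(X)=\frac{a}{q_1}\left\{(X+hq_1)^4-(X+h'q_1)^4\right\}
=4a(h-h')X^3+\cdots,\]
which have integer coefficients.

\begin{lemma}\label{L1}
We have
\[|S_4(\alpha,N)|^2\ll(1+N^4|\delta|)^2(\log N)^2\,NH^{-4}
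\sum_{h,h'}T(P_{h,h'}).\]
\end{lemma}

\begin{proof}
We first remove the factor $e(\delta n^4)$ and the end-points of the
sum, in the usual way. For $|\theta|\le\frac12$ let
\[W(\theta)=\sum_{1\le m\le N}e(\delta m^4-\theta m),\qquad
f_\theta(n)=e(an^4/q+\theta n).\]
Partial summation gives
$W(\theta)\ll(1+N^4|\delta|)\min(N,|\theta|^{-1})$. By orthogonality,
the integral of $W(\theta)f_\theta(n)$ over $|\theta|\le\frac12$ is
$e(\alpha n^4)$ if $1\le n\le N$, and is zero for all other integers
$n$. Hence
\[S_4(\alpha,N)=\int_{-1/2}^{1/2}W(\theta)
\sum_{|n|\le L}f_\theta(n+t)\,d\theta\]
for every integer $t\in[0,L]$. Taking $t=hq_1+jq_2+kq_3$ and summing
over $h,j,k$ we obtain
\[H^3S_4(\alpha,N)\ll(1+N^4|\delta|)(\log N)\max_\theta|U(\theta)|,\]
where
\[U(\theta)=\sum_{|n|\le L}\sum_{j,k}\sum_h
f_\theta(n+hq_1+jq_2+kq_3).\]
Now apply Cauchy's inequality to the sum over $n,j,k$. Since
\[f_\theta(m+hq_1)\overline{f_\theta(m+h'q_1)}
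=e\bigl(\theta(h-h')q_1\bigr)\,e_{q_2q_3}\bigl(P_{h,h'}(m)\bigr),\]
in which the first factor on the right is independent of $m$, we get
\[|U(\theta)|^2\ll NH^2\sum_{|n|\le L}\sum_{j,k}
\Bigl|\sum_hf_\theta(n+hq_1+jq_2+kq_3)\Bigr|^2
\le NH^2\sum_{h,h'}T(P_{h,h'}),\]
as required.
\end{proof}

\section{The Double Shift}
We need two standard facts, in which $(0,r)=r$ as usual. Firstly, if
$Q(X)=c_2X^2+c_1X+c_0\in\Z[X]$ and $r\in\N$, then squaring out gives
\begin{equation}\label{gauss}
\Bigl|\sum_{n\Mod{r}}e_r\bigl(Q(n)\bigr)\Bigr|^2
\le\sum_{m\Mod{r}}\Bigl|\sum_{n\Mod{r}}e_r(2c_2mn)\Bigr|=r\,(2c_2,r).
\end{equation}
Secondly, for $r=q_2$ or $q_3$ we have
\begin{equation}\label{gcd}
\sum_{|l|<H}(l,r)^{1/2}\le r^{1/2}+2\sum_{d\mid r}d^{1/2}\frac Hd
\ll N^{1/3+\ep}.
\end{equation}

\begin{lemma}\label{L2}
Let $P\in\Z[X]$ have degree at most $3$, and let $b$ be its
coefficient of $X^3$, which may be zero. Then
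\[T(P)\ll N^{4/3+\ep}\left\{(b,q_2)^{1/2}+(b,q_3)^{1/2}\right\}.\]
\end{lemma}

\begin{proof}
The polynomial $P(X+u+v)-P(X+u)-P(X+v)+P(X)$ vanishes for $u=0$ and for
$v=0$, so it is divisible by $uv$ in $\Z[X,u,v]$. Thus
\[P(n+jq_2+kq_3)\equiv P(n+jq_2)+P(n+kq_3)-P(n)\pmod{q_2q_3}.\]
The double sum in $T(P)$ therefore factors, and
\[T(P)=\sum_{|n|\le L}|A_2(n)A_3(n)|
\le\sum_{|n|\le L}|A_2(n)|^2+\sum_{|n|\le L}|A_3(n)|^2,\]
where
\[A_i(n)=\sum_je_{q_2q_3}\bigl(P(n+jq_i)\bigr).\]
By symmetry it is enough to consider $A_2$. We have
\[|A_2(n)|^2=\sum_{j,j'}e_{q_3}\bigl(Q_{j,j'}(n)\bigr),\]
where
\[Q_{j,j'}(X)=\frac{P(X+jq_2)-P(X+j'q_2)}{q_2}=3b(j-j')X^2+\cdots\]
has integer coefficients. In particular the non-negative function
$|A_2(n)|^2$ has period $q_3$. We cover the range $|n|\le L$ by
$O(N/q_3)$ complete periods and apply (\ref{gauss}), to find that
\[\sum_{|n|\le L}|A_2(n)|^2
\ll\frac N{q_3}\sum_{j,j'}\;\sum_{n\Mod{q_3}}
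e_{q_3}\bigl(Q_{j,j'}(n)\bigr)
\le\frac{NH}{q_3^{1/2}}\sum_{|l|<H}(6bl,q_3)^{1/2}.\]
Here $H\ll q_3^{1/2}$ and $(6bl,q_3)\le6(b,q_3)(l,q_3)$, so that the
right-hand side is $O(N^{4/3+\ep}(b,q_3)^{1/2})$, by (\ref{gcd}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
For $P_{h,h'}$ we have $b=4a(h-h')$. Since $a$ is coprime to $q_2q_3$
it follows that $(b,q_i)\le4(h-h',q_i)$ for $i=2,3$. Lemma \ref{L2}
and (\ref{gcd}) now give
\[\sum_{h,h'}T(P_{h,h'})\ll N^{4/3+\ep}H\sum_{|l|<H}
\left\{(l,q_2)^{1/2}+(l,q_3)^{1/2}\right\}\ll N^{2+2\ep}.\]
As $NH^{-4}\ll N^{-1/3}$, Lemma \ref{L1} yields
\[|S_4(\alpha,N)|^2\ll(1+N^4|\delta|)^2N^{5/3+3\ep},\]
which suffices because $\ep$ is arbitrary.
\end{proof}

\section{Deduction of Theorem \ref{main}}
Implied constants may now depend on $\alpha$, and we may take $N\ge2$
to be an integer. Replacing $\alpha$ by $-\alpha$ merely conjugates
the sum, so we may also suppose that $\alpha=(f+\sqrt D)/g$ with
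$f\in\Z$ and $g,D\in\N$, where $D$ is not a square.

Fix a solution of Pell's equation $x_1^2-Dy_1^2=1$ in positive
integers, put $\eta=x_1+y_1\sqrt D$, and define integers $x_m,y_m$ by
$\eta^m=x_m+y_m\sqrt D$. Then $x_m^2-Dy_m^2=1$, and
$x_m\asymp y_m\asymp\eta^m$ for $m\ge1$. Choose $m\ge1$ with
$N^{2/3}\le\eta^m<\eta N^{2/3}$. On cubing $\eta^m$ we see that
\[y_{3m}=3x_m^2y_m+Dy_m^3=y_m(2x_m-1)(2x_m+1).\]
We therefore take
\[a=fy_{3m}+x_{3m},\qquad q_1=gy_m,\qquad q_2=2x_m-1,\qquad
q_3=2x_m+1,\]
so that $q_i\asymp N^{2/3}$ for each $i$, and $q=q_1q_2q_3=gy_{3m}$.
Since $(a,y_{3m})=(x_{3m},y_{3m})=1$, the integer $a$ is coprime to
$q_2q_3$. Finally
\[\left|\alpha-\frac aq\right|=\frac{|y_{3m}\sqrt D-x_{3m}|}{q}
=\frac1{q\eta^{3m}}\ll N^{-4}.\]
Thus Theorem \ref{three} applies, with $C$ depending only on $\alpha$,
and gives $S_4(\alpha,N)\ll_{\ep,\alpha}N^{5/6+\ep}$. This proves
Theorem \ref{main}.

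\end{document}
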